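\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\ka}{\mathfrak{a}}

\title{Degenerations of log Calabi-Yau pairs via volume forms}
\author{Claude}
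\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: 14E30, 14J17.
\newline\indent
\emph{Keywords}: log Calabi-Yau pair, lc place, test configuration, volume form.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Zhou that the lc places of a polarized log canonical Calabi-Yau pair are dreamy and correspond to its weakly special test configurations with integral central fibers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\bC$.

A test configuration with integral central fiber is encoded by a single valuation \cite{BHJ17}, so one may ask which valuations give log canonical degenerations. For log Fano pairs the answer is given by lc places of complements (\cite[Appendix A]{BLX22}, \cite{CZ21}). This note concerns \emph{lc CY pairs}, that is, projective log canonical pairs $(X,\Delta)$ with $K_X+\Delta\sim_\bQ0$. Its purpose is to simplify the proof of the following theorem of Chen and Zhou.

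\begin{theorem}[{\cite[Theorem 1.1]{CZ22}}]\label{thm: main}
Fix an lc CY pair $(X,\Delta)$ and an ample $\bQ$-line bundle $L$ on $X$.
\begin{enumerate}
\item Every lc place of $(X,\Delta)$ is dreamy with respect to $L$.
\item For every lc place $E$ and every $c\in\bZ^+$, some non-trivial weakly special test configuration $(\mX,\Delta_\tc;\mL)$ of $(X,\Delta;L)$ has integral central fiber and satisfies
$$\ord_{\mX_0}|_{K(X)}=c\cdot\ord_E.$$
Conversely, every non-trivial weakly special test configuration with integral central fiber satisfies this equality for some $c\in\bZ^+$ and some prime divisor $E$ over $X$, and this $E$ is an lc place of $(X,\Delta)$.
\end{enumerate}
\end{theorem}

Both directions of (2) come from one elementary criterion, which is proved by writing down a volume form on $\mX$.

\begin{theorem}[= Theorem \ref{thm: key}]\label{thm: intro key}
A test configuration of $(X,\Delta;L)$ with integral central fiber is weakly special if and only if $A_{X,\Delta}(\ord_{\mX_0}|_{K(X)})=0$.
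\end{theorem}

For (1), we observe that the bigraded ring of $E$ is, up to truncation, the log canonical ring of a pair on the total space of a line bundle. The proof of Theorem \ref{thm: main} ends in Section \ref{sec: global}. In Section \ref{sec: reduced} the same method gives the extension to reducible central fibers, \cite[Theorem 1.3]{CZ22}. One direction of that statement needs the additional hypothesis $K_\mX+\Delta_\tc\sim_\bQ0$; see Remark \ref{rem: example}.

\begin{remark}[Comparison with earlier proofs]
In \cite{CZ22}, part (1) is proved by extracting an auxiliary quasi-monomial valuation over the vertex of the cone and applying a vanishing theorem. Two more extractions show that the resulting degeneration is log canonical. The converse passes through a correspondence with lc blow-ups of the vertex, and uses orbifold cones, vanishing for lc pairs, lifting of complements and inversion of adjunction. All of these steps are omitted here.

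We keep two general theorems of the minimal model program: the existence of dlt modifications, and the theorem of Birkar and Hacon--Xu recalled in Section \ref{sec: global}. They underlie every extraction in \cite{CZ22} (see \cite[Lemma 5.1]{CZ21}). Our proof of Theorem \ref{thm: main} uses each of them once, to prove (1). Some input of this kind is to be expected: if $X$ is smooth and $\Delta=E$ is a smooth anticanonical divisor, then (1) is the finite generation of the adjoint ring $\bigoplus_{m,j}H^0(X,mrL+jK_X)$.

For boundary polarized pairs, the correspondence also appears in \cite[Section 4]{ABB}. Blum and Liu \cite[Proposition 5.3]{BL26} construct the analogous degenerations over a DVR as canonical models, again by the lc minimal model program, and they reach arbitrary polarizations through projective cones.
\end{remark}

\begin{remark}[Sources of the ideas]
Lemma \ref{lem: gauss} is contained in \cite[Lemmas 4.1, 4.2 and Proposition 4.11]{BHJ17}, and Proposition \ref{prop: rees} is the usual Rees construction (\cite[Section 2]{BHJ17}, \cite{Fuj19}). We include proofs of both. Theorem \ref{thm: intro key} is an instance of the known principle that log canonical Calabi-Yau models of a family are crepant to each other (\cite{NX16}, \cite[Section 2]{BL26}). Odaka \cite[Proposition 2.7]{Oda22} has a related criterion for test configurations of plt type, and our uniqueness argument is the one used there. The idea of working over the cone is taken from \cite{CZ21,CZ22}, and absorbing a grading into a line bundle is a familiar device. Our contribution is the direct route from these tools to Theorem \ref{thm: main}.
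\end{remark}

\textit{Notation.} From now on $(X,\Delta)$ is an lc CY pair of dimension $n$ and $L$ is an ample $\bQ$-line bundle. We fix $r\in\bZ^+$ with $rL$ Cartier, and put $R_m=H^0(X,mrL)$ and $R=\bigoplus_{m\in\bN}R_m$. We write $t$ for the coordinate of $\bA^1$, and $X_0=X\times\{0\}\subset X\times\bA^1$.

Prime divisors over a variety are identified with their valuations. The log discrepancy is denoted by $A_{X,\Delta}$, with $A_{X,\Delta}(c\cdot\ord_E)=c\,A_{X,\Delta}(E)$ for $c\geq0$. An \emph{lc place} is a prime divisor $E$ over $X$ with $A_{X,\Delta}(E)=0$. A prime divisor $E$ on a normal projective birational model $g\colon Y\to X$ is \emph{dreamy} with respect to $L$ if the ring
\begin{equation}\label{eq: dreamy}
\bigoplus_{m,j\in\bN}H^0(Y,g^*(mrL)-jE)=\bigoplus_{m,j\in\bN}\{s\in R_m\mid\ord_E(s)\geq j\}
\end{equation}
is finitely generated. This ring does not depend on $Y$. Other terminology follows \cite{KM98,Kol13}.

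\section{Local computation}\label{sec: local}

This section proves Theorem \ref{thm: intro key}. It does not use the minimal model program.

\begin{definition}[cf.\ {\cite[Definition 2.2]{CZ22}}]\label{def: tc}
A \emph{semi-test configuration} $(\mX,\Delta_\tc;\mL)$ of $(X,\Delta;L)$ consists of a normal variety $\mX$, flat and projective over $\bA^1$, a relatively semiample $\bQ$-line bundle $\mL$, a $\bC^*$-action lifting the one on $\bA^1$, and an equivariant identification of $(\mX,\mL)$ with $(X,L)\times\bC^*$ over $\bC^*$. The divisor $\Delta_\tc$ is the closure of $\Delta\times\bC^*$. It is called
\begin{enumerate}
\item a \emph{test configuration} if $\mL$ is relatively ample;
\item \emph{weakly special} if $(\mX,\Delta_\tc+\mX_0)$ is lc;
\item \emph{trivial} if the identification extends to an isomorphism $\mX\cong X\times\bA^1$.
\end{enumerate}
\end{definition}

An lc pair has coefficients at most $1$. So in the weakly special case $\mX_0$ is reduced, and allowing vertical components in $\Delta_\tc$ would give nothing new. Since $\mX$ and $X\times\bA^1$ are birational and proper over $\bA^1$, the prime divisors over them are the same.

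We compute log discrepancies with forms. If $\eta$ is a rational $N$-canonical form on a normal variety $W$ and $\dv(\eta)=-NB$, then $K_W+B\sim_\bQ0$ and, by the definition of log discrepancy,
\begin{equation}\label{eq: form}
A_{W,B}(G)=1+\tfrac1N\ord_G(\eta)\quad\text{for every prime divisor $G$ over $W$.}
\end{equation}
As $K_X+\Delta\sim_\bQ0$, we can fix $N$ and a rational $N$-canonical form $\omega$ on $X$ with $\dv(\omega)=-N\Delta$. Put
$$\Omega:=\omega\wedge\Big(\frac{dt}{t}\Big)^{\otimes N},\qquad A_\Omega(G):=1+\tfrac1N\ord_G(\Omega).$$
By \eqref{eq: form}, $A_\Omega$ is the log discrepancy of $(X\times\bA^1,\Delta\times\bA^1+X_0)$. This pair is lc, as one sees on the product of $\bA^1$ with a log resolution of $(X,\Delta)$. Thus
\begin{equation}\label{eq: product}
A_\Omega(G)\geq0\ \text{ for every $G$ over $X\times\bA^1$},\qquad A_\Omega(X_0)=0.
\end{equation}

For a valuation $v$ of $K(X)$, let $\tilde v$ be its Gauss extension to $K(X)(t)$, given by
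$$\tilde v\Big(\sum_jf_jt^j\Big)=\min_j\,\{v(f_j)+j\},\qquad f_j\in K(X).$$

\begin{lemma}\label{lem: gauss}\leavevmode
\begin{enumerate}
\item Let $F$ be a component of multiplicity one of the central fiber of a semi-test configuration, and put $v_F:=\ord_F|_{K(X)}$. Then $\ord_F=\tilde v_F$, and $v_F=c\cdot\ord_E$ for some integer $c\geq0$ and some prime divisor $E$ over $X$.
\item If $v=c\cdot\ord_E$ for an integer $c\geq0$, then $\tilde v=\ord_F$ for a prime divisor $F$ over $X\times\bA^1$, and $A_\Omega(F)=A_{X,\Delta}(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $\bC^*$-invariant valuation $w$ of $K(X)(t)$ with $w(t)=1$ is the Gauss extension of its restriction to $K(X)$. Indeed, the subspaces $\{w\geq\lambda\}$ of $K(X)[t^{\pm1}]$ are $\bC^*$-invariant, hence graded.

(1) The divisor $F$ is invariant because $\bC^*$ is connected, so $\ord_F=\tilde v_F$. The residue field of $\ord_F$ has transcendence degree $n$ over $\bC$, and at most $1$ over the residue field of $v_F$. Hence $v_F$ is trivial or divisorial, by Zariski's criterion \cite[Lemma 2.45]{KM98}. Its values are integers, so $c$ is an integer.

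(2) If $c=0$, take $F=X_0$. Otherwise put $b=A_{X,\Delta}(E)$. On a small open set $U$ meeting $E$ in a smooth model of $X$, choose \'etale coordinates $y,x_2,\dots,x_n$ with $E\cap U=\{y=0\}$ and
$$\omega=(\text{unit})\cdot y^{Nb}\Big(\frac{dy}{y}\wedge dx\Big)^{\otimes N},\qquad dx=dx_2\wedge\dots\wedge dx_n.$$
The hypersurface $\{y=ut^c\}\subset U\times\bC^*_u\times\bA^1_t$ is birational to $U\times\bA^1$ and has \'etale coordinates $u,x_2,\dots,x_n,t$. On it, $F:=\{t=0\}=(E\cap U)\times\bC^*$ is a prime divisor, which is invariant when $t$ and $u$ have weights $1$ and $-c$. It dominates $E$, with $\ord_F(y)=c$ and $\ord_F(t)=1$. Hence $\ord_F=\tilde v$. Since $\frac{dy}{y}\wedge\frac{dt}{t}=\frac{du}{u}\wedge\frac{dt}{t}$, we get
$$\Omega=(\text{unit})\cdot t^{N(cb-1)}\,(du\wedge dx\wedge dt)^{\otimes N},$$
that is, $A_\Omega(F)=cb$.
\end{proof}

\begin{theorem}\label{thm: key}
A semi-test configuration $(\mX,\Delta_\tc;\mL)$ with integral central fiber is weakly special if and only if $A_{X,\Delta}(v_{\mX_0})=0$.
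\end{theorem}

\begin{proof}
Put $a=A_{X,\Delta}(v_{\mX_0})\geq0$. By Lemma \ref{lem: gauss}, $\Omega$ has order $N(a-1)$ along $\mX_0$. Therefore
\begin{equation}\label{eq: divisor}
\dv_\mX(t^{-Na}\Omega)=-N(\Delta_\tc+\mX_0).
\end{equation}
By \eqref{eq: form}, $K_\mX+\Delta_\tc+\mX_0$ is $\bQ$-Cartier, and for every prime divisor $G$ over $\mX$,
$$A_{\mX,\Delta_\tc+\mX_0}(G)=A_\Omega(G)-a\cdot\ord_G(t).$$
Now use \eqref{eq: product}. If $a=0$, the right side is nonnegative for all $G$. If $a>0$, it equals $-a<0$ for $G=X_0$.
\end{proof}

\section{Global correspondence}\label{sec: global}

To finish the proof of Theorem \ref{thm: main}, it remains to construct a test configuration from an lc place. We need two general results on quasi-projective pairs with rational coefficients.

\begin{enumerate}
\item[(M1)] \emph{Let $E$ be an lc place of an lc pair $(W,B)$. Then $E$ is a divisor on some normal $\bQ$-factorial variety $Y$ with a projective birational morphism $g\colon Y\to W$, such that $g^*(K_W+B)=K_Y+B_Y$ with $B_Y\geq0$.}
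\item[(M2)] \emph{Let $V\to Z$ be a projective birational morphism of normal varieties, let $(V,B)$ be lc with $K_V+B\sim_\bQ0$, and let $D$ be a $\bQ$-Cartier divisor with $0\leq D\leq B$. Then $(V,B-D)$ has a good log minimal model over $Z$.}
\end{enumerate}
Here (M1) is the dlt modification \cite[Corollary 3.6]{Bir12}, constructed from a log resolution containing $E$; the construction contracts no lc place. Statement (M2) is the birational case of \cite[Theorem 1.1]{Bir12} (see also \cite[Theorem 1.6]{HX13}), in which Mori fiber spaces cannot occur.

In (M2), if $Z$ is affine and $D$ has integer coefficients, then
\begin{equation}\label{eq: fg}
S:=\bigoplus_{j\in\bN}H^0(V,-jD)\quad\text{is a finitely generated $\bC$-algebra.}
\end{equation}
Indeed, $-D\sim_\bQ K_V+B-D$, so some truncation $S^{(d)}$ is the section ring of a semiample divisor on the minimal model and is finitely generated. As $S$ is a domain, each $\bigoplus_{j\equiv i\bmod d}S_j$ is isomorphic to an ideal of $S^{(d)}$. So $S$ is finite over $S^{(d)}$.

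\begin{lemma}\label{lem: dreamy}
Every lc place $E$ of $(X,\Delta)$ is dreamy with respect to $L$.
\end{lemma}

\begin{proof}
Take $g\colon(Y,\Delta_Y)\to(X,\Delta)$ as in (M1), so that $E\leq\Delta_Y$. Consider the line bundle
$$\pi\colon V:=\Spec_Y\bigoplus_{m\in\bN}g^*\mO_X(mrL)\to Y$$
with zero section $V_0$, and put $B=\pi^*\Delta_Y+V_0$. The map $V\to\Spec R$ is projective and birational, being a base change of $g$ followed by the contraction of the zero section of $\mO_X(-rL)$. Locally over $Y$, the pair $(V,B)$ is the product of $(Y,\Delta_Y)$ with $(\bA^1,\{0\})$, so it is lc. Since $K_V+V_0\sim\pi^*K_Y$, we have $K_V+B\sim_\bQ0$. Applying \eqref{eq: fg} to $D=\pi^*E$, we find that
$$\bigoplus_{j\in\bN}H^0(V,-j\pi^*E)=\bigoplus_{j\in\bN}\bigoplus_{m\in\bN}H^0(Y,g^*(mrL)-jE)$$
is finitely generated.
\end{proof}

The next step is pure algebra.

\begin{proposition}\label{prop: rees}
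Let $E$ be dreamy with respect to $L$, and let $v=c\cdot\ord_E$ with $c\in\bZ^+$. Then $(X,\Delta;L)$ has a test configuration with integral central fiber such that $v_{\mX_0}=v$.
\end{proposition}

\begin{proof}
Using a generator of $\mO_X(rL)$ at the center of $E$, regard each $R_m$ as a subspace of $K(X)$. Define $\mR=\bigoplus_{m\in\bN}\mR_m$ by
$$\mR_m:=\{f\in R_m[t^{\pm1}]\mid\tilde v(f)\geq0\}=\bigoplus_{j\in\bZ}\{s\in R_m\mid v(s)\geq j\}\,t^{-j}.$$
As a $\bC[t]$-module, $\mR$ is spanned by the elements $st^{-c\cdot\ord_E(s)}$ with $0\neq s\in R_m$. So if finitely many sections $s_i$ of bidegree $(m_i,j_i)$ generate \eqref{eq: dreamy}, then the elements $s_it^{-cj_i}$ generate $\mR$ as an algebra over $\mR_0=\bC[t]$.

Thus $\mX:=\Proj\mR$ is a variety, flat and projective over $\bA^1$, with the relatively ample $\bQ$-line bundle $\mL:=\frac1{dr}\mO_\mX(d)$ for $d$ sufficiently divisible. The grading by powers of $t$ gives the $\bC^*$-action, and $\mR[t^{-1}]=R[t^{\pm1}]$ gives the identification over $\bC^*$.

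An element $f\in\mR_m$ lies in $t\mR$ exactly when $\tilde v(f)>0$. Hence $t\mR$ is prime and $\mX_0$ is integral. This also gives normality. Indeed, $\mX\setminus\mX_0$ is normal, so on an affine chart $\Spec P$ a rational function integral over $P$ has the form $f/t^k$ with $f\in P$. If $k>0$, its integral equation shows that $t$ divides a power of $f$, hence $f$ itself, and we can lower $k$.

Finally, every nonzero rational function on $\mX$ can be written as $t^kf/f'$ with $k\in\bZ$ and $f,f'\in\mR_m\setminus t\mR$ for some $m$. Both $\ord_{\mX_0}$ and $\tilde v$ take the value $k$ on it. So $v_{\mX_0}=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Part (1) is Lemma \ref{lem: dreamy}. Given an lc place $E$ and $c\in\bZ^+$, Proposition \ref{prop: rees} then provides a test configuration with integral central fiber and $v_{\mX_0}=c\cdot\ord_E$. It is non-trivial because $v_{\mX_0}$ is, and it is weakly special by Theorem \ref{thm: key}.

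For the converse, note first that a test configuration with integral central fiber is determined by $v_{\mX_0}$, up to adding a multiple of $\mX_0$ to $\mL$. Indeed, by Lemma \ref{lem: gauss}(1), two with the same valuation are isomorphic in codimension one. Their ample polarizations differ by a multiple of the principal divisor $\mX_0$, so they are isomorphic. In particular, a non-trivial one has a non-trivial valuation, which is $c\cdot\ord_E$ with $c\in\bZ^+$ by Lemma \ref{lem: gauss}(1). If it is weakly special, then $A_{X,\Delta}(E)=0$ by Theorem \ref{thm: key}.
\end{proof}

\section{Correspondence for reduced central fibers}\label{sec: reduced}

We now let $\mX_0$ have several components. Following \cite{CZ22}, a \emph{weakly special collection} is a finite set of valuations $c_i\cdot\ord_{E_i}$, where $c_i\in\bZ^+$ and each $E_i$ is an lc place of $(X,\Delta)$. A component of $\mX_0$ is \emph{non-trivial} if it is not the strict transform of $X_0$.

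\begin{theorem}\label{thm: reduced}\leavevmode
\begin{enumerate}
\item Let $(\mX,\Delta_\tc;\mL)$ be a weakly special semi-test configuration. The valuations $v_F$ of the non-trivial components $F$ of $\mX_0$ form a weakly special collection if and only if $K_\mX+\Delta_\tc\sim_\bQ0$.
\item Every weakly special collection arises in this way.
\end{enumerate}
\end{theorem}

\begin{proof}
For any semi-test configuration with reduced central fiber $\mX_0=\sum F_i$, Lemma \ref{lem: gauss} gives
\begin{equation}\label{eq: reduced}
\dv_\mX(\Omega)=-N(\Delta_\tc+\mX_0)+N\sum a_iF_i,\qquad a_i:=A_{X,\Delta}(v_{F_i}).
\end{equation}

(1) By \eqref{eq: reduced}, $K_\mX+\Delta_\tc\sim_\bQ\sum a_iF_i$, which proves the ``only if'' part. Suppose that $\sum a_iF_i\sim_\bQ0$. Every unit on $X\times\bC^*$ is a constant times a power of $t$, so all the $a_i$ equal one number $a$. Then \eqref{eq: divisor} holds, and $a=0$ as in Theorem \ref{thm: key}.

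(2) We start from $X\times\bA^1$ and add one valuation at a time. Suppose that $\mX$ realizes part of the collection. Let $v$ be a further member, and write $\tilde v=\ord_F$. By \eqref{eq: form}, \eqref{eq: reduced} and Lemma \ref{lem: gauss}(2), $F$ is an lc place of $(\mX,\Delta_\tc+\mX_0)$. Its center $C$ lies in $\mX_0$ and has codimension at least two in $\mX$.

Let $\ka_j=\{\ord_F\geq j\}\subset\mO_\mX$. By (M1) and \eqref{eq: fg}, applied with $D=F$ over affine open subsets of $\mX$, the algebra $\bigoplus_j\ka_j$ is finitely generated. It is normal because the $\ka_j$ are the ideals of a valuation. So
$$\sigma\colon\mX':=\Proj_\mX\bigoplus_{j\in\bN}\ka_j\to\mX$$
is an equivariant morphism from a normal variety, and it is an isomorphism outside $C$.

Choose $d$ with $\ka_{dj}=\ka_d^j$ for all $j$. The prime ideal $\bigoplus_j\ka_{j+1}$ is the radical of the ideal generated by $\ka_d\subset\ka_0$, because $f\in\ka_{j+1}$ implies $f^d\in\ka_d\ka_{dj}$. Hence $\sigma^{-1}(C)$, which is the zero set of the invertible ideal $\ka_d\mO_{\mX'}$, is a prime divisor. Its local ring is dominated by $\ord_F$, so this divisor is $F$.

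Thus $\mX'_0$ has exactly one new component, of multiplicity $\ord_F(t)=1$. With the polarization $\sigma^*\mL$, it is weakly special by \eqref{eq: reduced}, \eqref{eq: form} and \eqref{eq: product}.
\end{proof}

\begin{remark}\label{rem: example}
The condition $K_\mX+\Delta_\tc\sim_\bQ0$ is automatic when $\mX_0$ is integral, but not in general. Let $X$ be an elliptic curve with $\Delta=0$, and let $\mX$ be the blow-up of $X\times\bA^1$ at a point $(p,0)$, with the pullback of $L$. The central fiber is reduced with simple normal crossings, so $\mX$ is weakly special. The exceptional curve induces $\ord_p$, whose log discrepancy is $1$. So the condition must be added to the converse direction of \cite[Theorem 1.3]{CZ22}. It is used tacitly in the proof of \cite[Theorem 4.1]{CZ22}.
\end{remark}

\section{Remark on log canonical blow-ups}

Although lc blow-ups were not needed above, the argument of Theorem \ref{thm: key} applies to them too. Let $(Z,\Delta_Z)$ be the cone over $(X,\Delta)$, with $Z=\Spec R$ and vertex $o$. It is lc, and the valuation $v_0$ given by the grading of $R$ is an lc place centered at $o$ \cite[Lemma 3.1 and Proposition 3.14]{Kol13}.

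Let $f\colon W\to Z$ be an lc blow-up of $o$. This means that $f$ is proper and an isomorphism outside $o$, the fiber $G=f^{-1}(o)$ is a prime divisor with $-G$ relatively ample, and $(W,f_*^{-1}\Delta_Z+G)$ is lc. Then $v_0(G)>0$, and
$$0\leq A_{W,f_*^{-1}\Delta_Z+G}(v_0)=-A_{Z,\Delta_Z}(G)\cdot v_0(G).$$
Hence $A_{Z,\Delta_Z}(G)=0$. This is the main step of \cite[Theorem 1.2]{CZ22}, and it requires neither equivariance nor vanishing.

\end{document}
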